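\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Multiphonon decay of a strong mode without switch-off: exact large-amplitude law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonant $n$-phonon decay of a strongly excited local mode into a narrow phonon band is studied without factorizing the phonon correlation functions. Both the mode and the phonons are treated quantum mechanically. For every $n$ and every amplitude, the mean time needed to lose one quantum is bounded in terms of the golden-rule time and the inverse band width. Hence the switch-off predicted for $n\geq3$ by the self-consistent theory does not take place. For three-phonon decay the large-amplitude limit is solved exactly. The energy follows the law $E(t)=E(0)(1-t/t_*)^5$ with $t_*\approx9.9\,M^{1/5}/\kappa$, where $M$ is the initial number of quanta and $\kappa$ is the band width. The energy loss grows with the amplitude $A$ as $A^{8/5}$ and does not depend on the anharmonic constant.
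\end{abstract}
\maketitle

\section{Introduction}

A local mode lying above the phonon band gives up its energy by creating several phonons at a time. At small amplitudes this is described by perturbation theory \cite{klemens}. Strong vibrations, such as intrinsic local modes \cite{sievers}, require a nonperturbative treatment. Hizhnyakov gave one for two-phonon decay \cite{h96} and then for $n$-phonon decay \cite{h97}. In Ref.~\cite{h97} the mode is classical, and the higher correlation functions of the phonons are replaced by products of pair ones. For a narrow Lorentzian band and $n\geq3$, the resulting equation has no real solution above a critical amplitude. This was interpreted as a complete switch-off of the decay. Critical behaviour was later also found for a quantum mode coupled quadratically to phonons \cite{h99}, and in numerical solutions of the nonlinear equation for the pair function \cite{h02}.

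The same interaction describes $n$-photon down-conversion. There it is known that, for $n\geq3$, a classical pump leads to a Hamiltonian which is not essentially self-adjoint \cite{fisher,fischer}, and that quantizing the pump removes the difficulty \cite{hillery}. Work including losses has dealt with noise-induced escape from the vacuum \cite{arndt} and with continuously pumped steady states \cite{denys,seco}. A recent factorized treatment \cite{seco} again finds a stable solution only in a limited range of parameters. To our knowledge, the free decay of a strong mode has not been obtained without such a closure.

Here we consider the narrow-band example of Ref.~\cite{h97} with a quantized mode and prove two results. First, the decay is not switched off for any $n$ or any amplitude. Second, for $n=3$ we find the decay law at large amplitudes, including its constant. The physical picture is that of averaging over a fast Hamiltonian motion \cite{fw}, with quantum diffusion over the quasienergy \cite{dykman}. In the present problem the diffusion starts on a separatrix, at the scale of single quanta, where the usual averaging argument fails. We control this region by means of the entropy balance.

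\section{General Formulas}

Let $b$ be the destruction operator of the local mode, of frequency $\omega_l$. Let $a$ be that of the lattice displacement $q$ on which the mode acts. As in Ref.~\cite{h97}, the spectrum of $q$ is a Lorentzian centred at $\omega_0=\omega_l/n$, with full width $\kappa\ll\omega_0$, and the temperature is zero. We keep the resonant part of the interaction $\propto(b+b^\dagger)q^n$. A Lorentzian continuum is equivalent to one damped oscillator \cite{garraway}, so that in the rotating frame
\begin{equation}
\dot\rho=-i[H,\rho]+\kappa\big(a\rho a^\dagger-\tfrac12\{N,\rho\}\big),\qquad
H=\chi(ba^{\dagger n}+b^\dagger a^n),\qquad N=a^\dagger a. \tag{1}
\end{equation}
No further approximation is made. A mode with $M$ quanta has amplitude $A\propto M^{1/2}$. The coupling parameter of Ref.~\cite{h97} is a numerical multiple of $\chi^2M/\kappa^2$, so the switch-off is predicted for all $M$ above a value of order $\kappa^2/\chi^2$.

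The Hamiltonian conserves $J=N+nb^\dagger b$, and each phonon leaving the centre lowers $J$ by one. The energy remaining at the centre and its loss are
\begin{equation}
E=\hbar\omega_0\Tr\rho J,\qquad -dE/dt=\hbar\omega_0\kappa\Tr\rho N. \tag{2}
\end{equation}
Since $J$ never increases, the evolution takes place in a finite-dimensional space. We prove the following statements.

\emph{(A) For $n\geq2$, $m\geq1$ and any state with $J=nm$, the mean time $\bar t_m$ needed to reach $J=n(m-1)$ satisfies}
\begin{equation}
\bar t_m\leq\Big(\sqrt{t_m}+\frac{2^n}{\sqrt{n\kappa}}\Big)^2,\qquad t_m=\frac{n\kappa}{4\chi^2m\,n!}. \tag{3}
\end{equation}
Here $1/t_m$ is the golden-rule decay rate of the level $m$.

\emph{(B) Let $n=3$, and let the mode start with $M$ quanta and the phonons in the vacuum. Let $M\to\infty$ with $\chi/\kappa$ fixed or, more generally, with $M^{1/10}\chi/\kappa\to\infty$. Then at fixed $t/t_*$}
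\begin{equation}
\frac{J}{3M}\to\Big(1-\frac t{t_*}\Big)_+^5\quad\text{\emph{in probability}},\qquad t_*=\frac{5(3M)^{1/5}}{c\,\kappa}, \tag{4}
\end{equation}
\emph{where $x_+=\max(x,0)$ and, in terms of Euler's functions $\Gamma$ and $\mathrm B$,}
\begin{equation}
c=\Big(\frac5{24}\Big)^{1/5}\frac{\Gamma(3/5)}{\Gamma(2/5)}\,k^{6/5}\approx0.631,\qquad
k=\frac{3^{7/6}\pi}{2^{1/3}\,\mathrm B(\frac16,\frac12)}\approx1.233. \tag{5}
\end{equation}

\section{Decay of arbitrary order}

We use the quantum-jump form of (1) \cite{plenio}. Until the next phonon leaves, the state evolves with $H-i\kappa N/2$, and its squared norm is the survival probability. For $J=nm$ let $c_p(t)$ be the amplitude of $N=np$, and put $I_p=\int_0^\infty|c_p|^2dt$. No eigenvector of $H$ has $N=0$, so the state decays exponentially. The mean waiting time is $\sum_pI_p$, and the balance of the norm gives
\[
\sum_ppI_p=t',\qquad t'=1/(n\kappa).
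\]
The first two amplitudes obey
\begin{equation}
i\dot c_0=\beta_0c_1,\qquad i\dot c_1=\beta_0c_0+\beta_1c_2-\tfrac i2n\kappa c_1, \tag{6}
\end{equation}
with $\beta_0^2=\chi^2m\,n!$ and $\beta_1^2/\beta_0^2\leq\binom{2n}n\leq4^n/2$. For $y=\mathrm{Re}(ic_1c_0^*)$ one finds
\[
\frac{d|c_0|^2}{dt}=-2\beta_0y,\qquad
\dot y=\beta_0(|c_0|^2-|c_1|^2)+\beta_1\mathrm{Re}(c_2c_0^*)-\tfrac12n\kappa y.
\]
We integrate both equations and use $|y(0)|\leq1/2$, $I_1\leq t'$ and $I_2\leq t'/2$. This gives
\begin{equation}
I_0\leq t_m+\sqrt{t_mt'}+t'+2^{n-1}\sqrt{t'I_0}, \tag{7}
\end{equation}
and hence $\sqrt{I_0}\leq\sqrt{t_m}+(1+2^{n-1})\sqrt{t'}$. The other $I_p$ add at most $t'$.

During the next $n-1$ steps $J$ is not divisible by $n$, so $N\geq1$. These steps take at most $n(n-1)t'$ on average. Since $(1+2^{n-1})^2+1+n(n-1)\leq4^n$ for $n\geq2$, statement (A) follows.

The bound (3) decreases as the amplitude grows, which excludes a switch-off. Its proof involves only $\beta_0$ and $\beta_1$. It therefore also bounds the mean emission time of $n$ phonons for a classical mode, $b\to m^{1/2}$, with the phonon number cut off at any level $N\geq2n$.

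\section{Three-phonon decay}

From now on $n=3$ and $\kappa=1$. We introduce
\begin{equation}
\begin{gathered}
\Lambda=3M,\quad j=J/\Lambda,\quad P=N+1,\quad H=\chi\Lambda^{1/2}h,\\
T=\Lambda^{1/5},\quad N_*=\Lambda^{3/5},\quad h_*=\Lambda^{9/10},\quad
\epsilon=\Lambda^{-1/10}(1+1/\chi)\to0.
\end{gathered}\tag{8}
\end{equation}
The origin of these scales is as follows. At fixed $h$ the number $N$ oscillates rapidly between $N_0\sim|h|^{2/3}$ and $\Lambda$, with mean value $\sim(\Lambda N_0)^{1/2}$. Damping reduces $h$, while zero-point noise makes it diffuse with a coefficient $\sim\Lambda^{3/2}N_0^{1/2}$. The two effects balance at $|h|\sim h_*$, $N_0\sim N_*$. This section derives the estimates needed to make this picture exact.

Write $h=B+B^\dagger$ with $B=\Lambda^{-1/2}ba^{\dagger3}$. At fixed $J$,
\begin{equation}
B|N\rangle=\beta(N)|N+3\rangle,\qquad \beta^2(N)=\frac{(J-N)(N+1)(N+2)(N+3)}{3\Lambda}. \tag{9}
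\end{equation}
Operator norms refer to the states with $J\leq2\Lambda$. The signs $\lesssim$ and $O(\cdot)$ involve constants which depend only on fixed test functions and on the parameters $\tau_1$, $\delta$ introduced below. For $Z=[a,h]=3\Lambda^{-1/2}ba^{\dagger2}$, direct calculation gives
\begin{equation}
Z^\dagger Z,\ ZZ^\dagger=3(J-N)N^2/\Lambda+O(P),\qquad
\|[h,Z]P^{-3/2}\|+\|[h,Z^\dagger]P^{-3/2}\|\lesssim1. \tag{10}
\end{equation}
The damping acts on observables as $\mathcal DX=a^\dagger Xa-\frac12\{N,X\}$. From $\mathcal D(XY)=(\mathcal DX)Y+X\mathcal DY+[a^\dagger,X][Y,a]$ one obtains, for $R=(h-z)^{-1}$,
\begin{equation}
\mathcal Dh=-\tfrac32h,\qquad \mathcal Dh^2=-3h^2+Z^\dagger Z,\qquad
\mathcal DR=\tfrac32hR^2+RZ^\dagger RZR. \tag{11}
\end{equation}

Fix $\tau_1>0$ and define
\[
\av Y=\int_0^{\tau_1}\Tr[\rho(T\tau)Y(\tau)]\,d\tau,\qquad |Y|_\rho=\av{Y^\dagger Y}^{1/2}.
\]
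The master equation gives
\begin{equation}
T\av{i[H,X]+\mathcal DX}+\av{\partial_\tau X}=\Tr\rho X\,\big|_{\tau=0}^{\tau=\tau_1}. \tag{12}
\end{equation}
We apply this to $X=J$ and to $X=h^2$, whose initial mean value is 2. Since $P\lesssim\Lambda$,
\begin{equation}
\av P\lesssim\Lambda^{4/5},\qquad \av{P^2}+\av{h^2}\lesssim h_*^2,\qquad \av{P^3}\lesssim\Lambda^{14/5}. \tag{13}
\end{equation}

We call $w$ \emph{admissible} if it is a fixed polynomial in resolvents $(h/s-z)^{-1}$ with nonreal $z$ and $s\geq C_0\Lambda^{1/2}$. By (9), $\|P^\alpha hP^{-\alpha}-h\|\lesssim\Lambda^{1/2}$ for $0\leq\alpha\leq3/2$. If $C_0$ is large enough, the Neumann series then gives
\begin{equation}
\|P^\alpha wP^{-\alpha}\|\lesssim1. \tag{14}
\end{equation}

\subsection{Entropy balance}

The following argument is a variant of the quantum de Bruijn identity \cite{koenig}, with the skew information \cite{wigner} in place of the Fisher information. Let $K=\rho^{1/2}$, and let $p_l$ be the eigenvalues of $\rho$ on the space $J\leq\Lambda$, whose dimension is $d\lesssim\Lambda^2$. In the eigenbasis of $\rho$, for $\lambda>0$,
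\[
-\frac d{dt}\Tr(\rho+\lambda)\ln(\rho+\lambda)=\sum_{l,l'}|a_{l'l}|^2p_l\ln\frac{p_l+\lambda}{p_{l'}+\lambda}.
\]
We use $\ln x\geq2(1-x^{-1/2})$, integrate over time and let $\lambda\to0$. The entropy is at most $\ln d$, and the lower bound for the right-hand side tends to
\[
2\Tr\rho N-2\Tr Ka^\dagger Ka=\|[a,K]\|_2^2-1,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Hence $\int_0^{\tau_1}\|[a,K]\|_2^2\,d\tau\leq\tau_1+T^{-1}\ln d\lesssim1$. Now $\Tr\rho[a,Y]=-\Tr([a,K]KY+K[a,K]Y)$, so the Schwarz inequality gives, for any $Y$,
\begin{equation}
|\av{[a,Y]}|\lesssim|Y|_\rho+|Y^\dagger|_\rho. \tag{15}
\end{equation}
For Hermitian $X$ one has $\av{\mathcal DX}=\mathrm{Re}\av{X-[a,a^\dagger X]}$. Equations (12), (13) and (15) therefore yield
\begin{equation}
|\av{[h,X]}|\lesssim\epsilon\,\sup_\tau\big(\|X\|+\|P^{1/2}XP^{-1/2}\|+\|\partial_\tau X\|\big). \tag{16}
\end{equation}

\subsection{Virial relations}

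Let $u(N)$ be a real function, which may depend on $J$. Put $v(N)=u(N)-u(N-3)$ and $U(N)=u(N)+u(N-3)$. For $X_u=i(Bu-uB^\dagger)$, multiplying out gives the exact identity
\begin{equation}
i[h,X_u]=hvh-W_u,\qquad W_u=\beta^2(N)U(N+3)-\beta^2(N-3)U(N-3). \tag{17}
\end{equation}
Let $w$ be admissible, and let $\psi(\tau,j)$ be real and bounded, with bounded $\partial_\tau\psi$. We write $\av Y_w=\av{\psi w^\dagger Yw}$. Equation (16) with $X=\psi w^\dagger X_uw$, together with (14), gives
\begin{equation}
|\av{hvh-W_u}_w|\lesssim\epsilon\max|\beta u|. \tag{18}
\end{equation}
Put $x=N+L$ with $7\leq L\leq\Lambda$, and suppose that $|u^{(l)}|\lesssim x^{-\gamma-l}$ for $l\leq2$. Taylor expansion of (17) gives
\begin{equation}
W_u=\frac2\Lambda\Big\{(J-N)\big[(3N^2+3N+2)u+2N^3u'\big]-N^3u\Big\}+O(P^2x^{-\gamma-1}). \tag{19}
\end{equation}
We use three choices of $u$.

\emph{First}, take $u=1$. Then $v=0$ and $W_u/2=Z^\dagger Z-N^3/\Lambda+O(P)$, so
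\begin{equation}
\av{Z^\dagger Z-N^3/\Lambda}_w=O(\epsilon\Lambda^{3/2}). \tag{20}
\end{equation}

\emph{Second}, take $u=1/(N+7)$. Then $W_u=2N(J-2N)/\Lambda+O(1)$ and $0<-v\lesssim P^{-2}$. Splitting at $N=N_*$ shows that $hP^{-2}h\lesssim N_*+h^2/N_*^2$. Thus, for $\psi\geq0$,
\begin{equation}
-O(N_*+\epsilon\Lambda^{1/2})\leq\av{N(J-2N)/\Lambda}_w\leq O(\epsilon\Lambda^{1/2}). \tag{21}
\end{equation}
The identity $4(J-N)N^2=N^2(3J-4N)-\frac12JN(J-2N)+\frac12J^2N$, with (10), (20) and (21), gives
\begin{equation}
\av{Z^\dagger Z-\tfrac38j^2\Lambda N}_w=o(h_*^2). \tag{22}
\end{equation}
For $\psi=\mathbf1_{j\geq\delta}$, with fixed $\delta>0$, we also combine the upper bound in (21) with $2N^2\leq JN/2+2N^3/J$ and with (20). The result is
\begin{equation}
\Phi(w)\equiv\Lambda^{-1/2}\av P_w+\epsilon\lesssim\Lambda^{-3/2}|Zw|_\rho^2+\epsilon. \tag{23}
\end{equation}

\emph{Third}, for $j\geq\delta$ and $L\leq\delta\Lambda$ take $u=x^{-3/2}F(x/J)$, where
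\[
F(y)=\int_0^1\frac{dt}{\sqrt{1-(1-y)t^2}}\qquad\Big(=\frac{\arccos\sqrt y}{\sqrt{1-y}}\ \text{ for }y<1\Big).
\]
This function is positive and decreasing, with $F(0)=\pi/2$, $F'=O(y^{-1/2})$ and $F''=O(y^{-3/2})$. It satisfies $2(1-y)F'-F=-y^{-1/2}$. Hence $|\beta u|\lesssim1$, $-v\gtrsim x^{-5/2}$, and (19) becomes
\begin{equation}
W_u=6\frac{J-N}\Lambda\Big(\frac{LN^2}x+N+\frac23\Big)u-2\sqrt{\frac j\Lambda}\,\frac{N^3}{x^2}\big[1+O(L/J)\big]+O(P^2x^{-5/2}). \tag{24}
\end{equation}
For $N\leq J/2$ the first term is $\gtrsim LP^2x^{-5/2}$. It absorbs the last term if $L\geq L_0$, with $L_0$ a large constant. For $N>J/2$ the first term is nonnegative and $LP^2x^{-5/2}\lesssim\Lambda^{-1/2}N$. So (18), with $\psi=\mathbf1_{j\geq\delta}$, gives
\[
\av{LP^2x^{-5/2}+hx^{-5/2}h}_w\lesssim\Phi(w),\qquad L_0\leq L\leq\delta\Lambda.
\]
In particular, the weight of the shell $L<N\leq2L$ is $\lesssim L^{-1/2}\Phi(w)$. We sum over dyadic shells and bound the weight of $N>\delta\Lambda$ by $\av P_w/\delta\Lambda$. This proves
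\begin{equation}
\av{\mathbf1_{N>L}}_w\lesssim L^{-1/2}\Phi(w),\qquad
\av{h\mathbf1_{N\leq L}h}_w\lesssim L^{5/2}\Phi(w),\qquad
\av1_w\lesssim\Phi(w), \tag{25}
\end{equation}
where the last bound follows by taking $L=L_0$.

\subsection{Escape from the separatrix}

The evolution starts near $h=0$, and we must show that it does not remain there. Put $s_0=C_0\epsilon\Lambda^{3/5}$, so that $C_0\Lambda^{1/2}\leq s_0\ll h_*$. For $s_0\leq s\leq h_*$ define
\[
r=s(h-is)^{-1},\qquad Q(s)=h_*+|Zr|_\rho^2/s.
\]
Equations (10), (13) and (20), with $\psi=1$, give
\begin{equation}
|Zr|_\rho^2+|Z^\dagger r|_\rho^2\lesssim sQ,\qquad |P^{3/2}r|_\rho^2\lesssim\Lambda sQ. \tag{26}
\end{equation}
We apply (15) to
\[
Y=r^\dagger Z^\dagger(1+ir)=(1-ir^\dagger)Z^\dagger r+r^\dagger[Z^\dagger,h]r/s.
\]
The two forms agree because $hr/s=1+ir$. By (10) and (26), $|Y|_\rho+|Y^\dagger|_\rho\lesssim(sQ)^{1/2}$. Using $[a,r]=-rZr/s$, the same rule for $r^\dagger$, and $[a,Z^\dagger]=0$, one finds
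\begin{equation}
-s[a,Y]=r^\dagger Z(1-ir^\dagger)Z^\dagger r+ir^\dagger Z^\dagger rZr+r^\dagger Zr^\dagger[Z^\dagger,h]r/s. \tag{27}
\end{equation}
The mean value of the last term is $O(\Lambda^{1/2}Q)$. In the first two terms we move the middle $r^\dagger$ to the left and the middle $r$ to the right. Since $[r,Z]=-r[h,Z]r/s$, and similarly for $Z^\dagger$, the error is again $O(\Lambda^{1/2}Q)$ by (10), (14) and (26). Replacing $ZZ^\dagger$ by $Z^\dagger Z$ costs $O(\av P)$, which is smaller still. Therefore
\[
-s\av{[a,Y]}=\av{r^\dagger Z^\dagger Zr-ir^{\dagger2}Z^\dagger Zr+ir^\dagger Z^\dagger Zr^2}+O(\Lambda^{1/2}Q).
\]
Because $s\,\partial_sr=r+ir^2$, the mean value on the right is exactly $s^2Q'(s)$. With (15) and $Q\geq h_*$ we obtain
\begin{equation}
|sQ'/Q|\lesssim(s/h_*)^{1/2}+\Lambda^{1/2}/s. \tag{28}
\end{equation}
The integral of the right-hand side with respect to $ds/s$ over $[s_0,h_*]$ is bounded. Also $Q(h_*)\lesssim h_*$ by (13) and (14). Hence $Q\lesssim h_*$ on the whole interval, and (23) gives
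\begin{equation}
\Phi(r)\lesssim s\Lambda^{-3/5}. \tag{29}
\end{equation}

Take again $\psi=\mathbf1_{j\geq\delta}$. At $s=s_0$, the last bound in (25) shows that the weight of $|h|\leq s_0$ is $O(\epsilon)$. For a shell $s\leq|h|\leq2s$ take $w=hr^2/s=(1+ir)r$, which satisfies $|w|\geq2/5$ on the shell. By (14), both $\Phi(w)$ and $\Phi(r^2)$ are $\lesssim\Phi(r)$. Equation (25) with $L=s^{2/3}$ then gives
\[
\av1_w=\av{\mathbf1_{N>L}}_w+s^{-2}\av{h\mathbf1_{N\leq L}h}_{r^2}\lesssim s^{-1/3}\Phi(r)\lesssim(s/h_*)^{2/3}.
\]
Summing over dyadic shells, we arrive at
\begin{equation}
\av{\mathbf1_{j\geq\delta}\mathbf1_{|h|\leq\theta h_*}}\lesssim\epsilon+\theta^{2/3},\qquad 0<\theta\leq1. \tag{30}
\end{equation}

\section{Decay law at large amplitudes}

Let $\xi=N/N_*$ and $\eta=h/h_*$. For smooth $f$ of compact support, (9) gives $\|[\eta,f(\xi)]\|=O(1/N_*)$. Continuous functions of $\xi$ and of $\eta$ vanishing at infinity thus commute asymptotically in norm. Along a subsequence, the mean values of their products with continuous $\psi(\tau,j)$ therefore converge to integrals over a positive measure $m(d\tau\,dj\,d\xi\,d\eta)$.

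No weight is lost at infinity in the region $j>0$. For $\eta$ this follows from $\av{\eta^2}\lesssim1$, and for $\xi$ from (25) with $\Phi(1)\lesssim N_*^{1/2}$. Let $\mu$ be the marginal of $m$ in $(\tau,j,\eta)$. It has a finite second moment in $\eta$, and by (30) it has no weight at $\eta=0$, $j>0$.

Below, $\psi$ is smooth and supported in $j>0$, and $w$ is admissible with $s=h_*$. We shall also pass to the limit in terms $\eta f(\xi)\eta$, with $f$ vanishing at infinity. For compactly supported $f$ this is allowed because $\eta^2f(\xi)$ is bounded, so that large $|\eta|$ contribute uniformly little. The general case follows by uniform approximation of $f$, using $\av{\eta^2}\lesssim1$.

\subsection{Fast motion}

Take $u=N_*^{-3/2}f(\xi)$ in (18) and (19), with $f$ smooth and compactly supported on the real line. After division by $3N_*^{1/2}$ the limit is
\begin{equation}
\int\psi|w|^2\big(Vf'+\tfrac12V'f\big)\,dm=0,\qquad V=\tfrac43j\xi^3-\eta^2, \tag{31}
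\end{equation}
where primes denote $\xi$ derivatives. The functions $|w|^2$ include all Poisson kernels. Hence the same relation holds for the conditional distribution of $\xi$ at almost every $(\tau,j,\eta)$.

On each side of the zero $\xi_0$ of $V$, this relation forces a density proportional to $|V|^{-1/2}$. The remaining terms in (31) are multiples of $f(0)$, $f'(0)$ and $f(\xi_0)$. They come, respectively, from the density on $\xi<\xi_0$, from an atom at $0$, and from an atom at $\xi_0$. All three must vanish. Thus the conditional distribution is
\begin{equation}
\frac{\mathbf1_{V>0}\,d\xi}{\mathcal N\sqrt V},\qquad
\mathcal N=\int_{\xi_0}^\infty\frac{d\xi}{\sqrt V}=\tfrac13\mathrm B(\tfrac16,\tfrac12)\Big(\frac3{4j|\eta|}\Big)^{1/3}. \tag{32}
\end{equation}

Next use (18) and (24) with $L=N_*$, and divide by $N_*^{1/2}$. Up to uniformly small errors, the first term of (24) becomes $3\pi j\xi^2(1+\xi)^{-5/2}$, and $-vN_*^{5/2}$ becomes $(9\pi/4)(1+\xi)^{-5/2}$. In the second term of (24), $N^3/x^2=N+O(N_*)$. Consequently, with $f=(1+\xi)^{-3/2}$,
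\[
\Lambda^{-4/5}\av N_w\to\int\psi|w|^2\frac{3\pi}{4\sqrt j}\big(Vf'+\tfrac12V'f\big)\,dm.
\]
Against the density (32), the bracket is the total derivative of $\sqrt Vf/\mathcal N$. Its integral is $2\sqrt{j/3}/\mathcal N$. Using also (22), we find
\begin{equation}
\Lambda^{-4/5}\av N_w\to\int\psi|w|^2k(j|\eta|)^{1/3}d\mu,\qquad
h_*^{-2}\av{Z^\dagger Z}_w\to\int\psi|w|^2D|\eta|^{1/3}d\mu, \tag{33}
\end{equation}
where $k$ is given by (5) and $D=\frac38kj^{7/3}$.

\subsection{Quantum diffusion}

Now let $R=(\eta-z)^{-1}$. The operator $\psi R$ commutes with $H$, so (12) gives $\av{\mathcal D(\psi R)}\to0$. Further,
\[
\mathcal D(\psi R)=\psi\,\mathcal DR+\big[\psi(j-1/\Lambda)-\psi(j)\big]a^\dagger Ra,
\]
and the last term contributes $O(\av N/\Lambda)\to0$. By (11), $\mathcal DR=\frac32\eta R^2+h_*^{-2}RZ^\dagger RZR$. Moving the middle $R$ to the right costs $O(h_*^{-2}|P^{3/2}|_\rho)=O(\Lambda^{-2/5})$, by (10), (13) and (14). The polarized form of (33) now gives, for the conditional distribution $\mu_{\tau j}$ of $\eta$ at almost every $(\tau,j)$,
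\begin{equation}
\int\Big[\frac{3\eta}{2(\eta-z)^2}+\frac{D|\eta|^{1/3}}{(\eta-z)^3}\Big]d\mu_{\tau j}=0,\qquad \mathrm{Im}\,z\neq0. \tag{34}
\end{equation}
Put $\nu=D|\eta|^{1/3}\mu_{\tau j}$. Integrating (34) once in $z$ from infinity shows that the distribution $\partial_\eta\nu+3\eta\mu_{\tau j}$ has zero Stieltjes transform. It therefore vanishes. Since $\eta\mu_{\tau j}$ has no atom at the origin, $\nu$ has a density which is continuous there, and $\nu\propto\exp(-9|\eta|^{5/3}/5D)$. An atom of $\mu_{\tau j}$ itself at $\eta=0$ has been excluded by (30). Hence
\begin{equation}
d\mu_{\tau j}\propto|\eta|^{-1/3}\exp\Big(-\frac{9|\eta|^{5/3}}{5D}\Big)d\eta. \tag{35}
\end{equation}
The mean of $|\eta|^{1/3}$ in this distribution is $(5D/9)^{1/5}\Gamma(3/5)/\Gamma(2/5)$. Substituting it in (33), with $w=1$, gives
\begin{equation}
\av{\psi\,(\Lambda^{-4/5}N-cj^{4/5})}\to0, \tag{36}
\end{equation}
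with $c$ as in (5). Every subsequence has a further subsequence along which this holds, so (36) holds for the whole sequence.

\subsection{Relaxation of the energy}

Let $\tau_1<5/c$. Choose a smooth function $0\leq\phi\leq1$ with $\phi(5/c)=1$, supported in an arbitrarily small neighbourhood of $5/c$ which lies to the right of $\tau_1$. The function $G=\phi(\tau+5j^{1/5}/c)$ vanishes near $j=0$ for $\tau\leq\tau_1$, and it satisfies $\partial_\tau G=cj^{4/5}\partial_jG$. Also $\mathcal DG=N[G(j-1/\Lambda)-G(j)]$. Equations (12) and (36) give
\[
\Tr\rho G\,\big|_{\tau_1}-1=-\av{\partial_jG\,(\Lambda^{-4/5}N-cj^{4/5})}+O(1/\Lambda)\to0.
\]
Thus $\tau_1+5j^{1/5}/c\to5/c$ in probability, which is (4) for $t<t_*$. For $t\geq t_*$, Eq.~(4) follows because $\Tr\rho J$ is nonincreasing. This completes the proof of (B).

The same law holds for a coherent initial state. Indeed, coherences between different values of $J$ do not affect their populations, and the Poisson distribution has vanishing relative width. By (13), the fraction of the energy held by $a$ tends to zero on time average. In this sense (4) also describes the energy of the local mode alone.

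The relaxation of a strong mode therefore proceeds as follows. Zero-point noise drives the interaction energy away from the separatrix and establishes the distribution (35). The energy then decreases smoothly according to
\[
\dot J=-c\,\kappa J^{4/5},
\]
until all but a vanishing fraction of it has been emitted at $t_*\approx9.9M^{1/5}/\kappa$. The loss is proportional to $A^{8/5}$, compared with $A^2$ in perturbation theory and zero in Ref.~\cite{h97}. What remains of the predicted slowing down is the weak decrease of the relative rate, $-d\ln E/dt\propto A^{-2/5}$.

Equation (21) also shows why the factorization fails. On time average the second moment of $N$ is $J/2$ times its first moment, and so exceeds the squared first moment by a factor $\sim M^{1/5}$. For a Gaussian state with a large phonon number this factor is at most about three.

These results concern the resonant model (1). Nonresonant terms, amplitude-dependent detuning and other band shapes are not included, and in a given crystal they limit the range of $M$ to which (4) applies. For $n\geq4$ we have proved the bound (3), but not an asymptotic law.

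In conclusion, resonant multiphonon decay into a narrow band persists at all amplitudes and in all orders. In the three-phonon case the range of amplitudes where a switch-off was expected ends in a universal power law, which depends only on the band width and the number of quanta.

\end{document}
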